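\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Interpolation without loss of exponent]{Uniform minimality and interpolation in backward shift invariant spaces without loss of exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a uniformly minimal family of reproducing kernels in a backward shift invariant space becomes unconditional, and its nodes become interpolating, when the inner function $I$ is replaced by $I^2$, or by $I^{1+\eps}$ if $I$ is singular. The exponent $p\in(1,\infty)$ is arbitrary and does not have to be lowered; it can even be raised slightly. It suffices that $I$ be one-component, or that $|I|$ stay away from $1$ on the nodes. Amar and Hartmann assumed both conditions and had to lower the exponent. Two examples show that no prescribed larger exponent can be reached, and that the statement is false for general inner functions and general nodes.
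\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Carleson \cite{Ca} and of Shapiro and Shields \cite{SS}, a sequence $S$ of distinct points of the unit disk $\DD$ is interpolating for the Hardy space $H^p$, $1<p<\infty$, as soon as each point can be separated from the others by a function of the right norm. In dual terms, a uniformly minimal sequence of normalized Cauchy kernels is unconditional.

We study this implication in the backward shift invariant spaces $K^p_I=H^p\cap I\overline{H^p_0}$, where $I$ is a nonconstant inner function. Their reproducing kernels are
\[
 k^I_a(z)=\frac{1-\overline{I(a)}I(z)}{1-\overline a z}.
\]
Write $1/p+1/p'=1$. The sequence $S$ is \emph{dual bounded} in $K^p_I$ if $(k_a^I/\|k_a^I\|_{p'})_{a\in S}$ is uniformly minimal in $K^{p'}_I$, that is, if each of these vectors is at distance at least some fixed $\delta>0$ from the span of the others. It is \emph{interpolating} for $K^p_I$ if every $(v_a)$ with $(v_a/\|k^I_a\|_{p'})\in\ell^p$ is the restriction to $S$ of a function in $K^p_I$.

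The two notions differ already for the Paley--Wiener space and $p=2$, as Schuster and Seip showed \cite{SchS}. They agree for $p=2$ when $I(a)\to0$ along $S$ \cite{HNP}. In general one has to enlarge the space. If $S$ is interpolating for $H^2$ and $\sup_S|I|<1$, then $S$ is interpolating for $K^2_{I^N}$ with some large $N$ \cite[D4.4.9]{Ni}. Building on \cite{Am}, Amar and Hartmann proved the following (we quote Theorem 1.1 of the January 2009 version of \cite{AH}). Suppose that $I$ is singular and \emph{one-component}, meaning that $\{|I|<\delta\}$ is connected for some $\delta\in(0,1)$, that $\sup_S|I|<1$, and that $1<p\le2$. Then dual boundedness in $K^p_I$ implies interpolation in $K^s_{I^{1+\eps}}$ for all $\eps>0$ and $s<p$. Later Gaunard \cite{Gau} kept the exponent in the case of Paley--Wiener spaces, passing from $PW^p_\tau$ to $PW^p_{\tau+\eps}$. His argument uses translations, which have no counterpart for general $I$.

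We need only one condition. Call $S$ \emph{localized} for $I$ if
\begin{equation}\label{loc}
 \|k^I_a\|_\infty\le L\,k_a^I(a),\qquad a\in S,
\end{equation}
for some constant $L$. This clearly holds for \emph{every} inner $I$ when $\sup_S|I|<1$. It also holds for \emph{every} $S$ when $I$ is one-component, since Aleksandrov \cite{Al} proved that in that case $\|k_a^I\|_\infty\lesssim(1-|I(a)|^2)/(1-|a|^2)$ for all $a\in\DD$.

\begin{theorem}\label{thmA}
Let $I$ be an inner function and $1<p<\infty$. Let $S$ be localized for $I$ and dual bounded in $K^p_I$. Let $J=I^2$, or, if $I$ is singular, $J=I^{1+\eps}$ with any $\eps>0$. Then there is $p_1>p$ such that, for every $1<r<p_1$, the sequence $S$ is interpolating for $K^r_J$, and $(k^J_a/\|k^J_a\|_{r'})_{a\in S}$ is an unconditional sequence in $K^{r'}_J$, equivalent to the canonical basis of $\ell^{r'}$.
\end{theorem}

In particular one may take $r=p$. The example of Schuster and Seip shows that one cannot take $\eps=0$. It is natural to ask whether all exponents $r$ can be reached, and whether \eqref{loc} can be omitted. Both answers are negative.

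\begin{theorem}\label{thmB}
Let $1<p<r<\infty$ and $N\ge1$. There are a one-component singular inner function $I$ and a sequence $S$ with $\sup_S|I|<1$ such that $S$ is interpolating for $K^p_I$, while $(k_a^{I^N})_{a\in S}$ is not even minimal in $K^{r'}_{I^N}$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $1<p<\infty$. There are a singular inner function $I$ and a sequence $S$ which is dual bounded in $K^p_I$, but is not interpolating for $K^s_{I^N}$ for any $1<s<\infty$ and any $N\ge1$.
\end{theorem}

Thus, even under the hypotheses of \cite{AH}, the exponents $r>1$ that work for all $I$ and $S$ are exactly those with $r\le p$. Theorem \ref{thmC} may be compared with the work of Baranov, Hartmann and Kellay \cite{BHK}, who found uniformly minimal sequences of kernels in $K^2_I$ without Riesz subsequences. Here it is interpolation that fails, and it fails in all the larger spaces at once.

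The proof of Theorem \ref{thmA} starts as in \cite{Am,AH}: we multiply the dual functions by reproducing kernels and split the data into two factors. Using a maximal function in place of Khinchin's inequalities, we find that the interpolation constant for an exponent $s<p$ is $O((p-s)^{-1/p'})$. On the other hand, by the idea behind \v Sne\u\i berg's stability theorem \cite{Sn}, the reciprocal of this constant is a Lipschitz function of the exponent. Since $1/p'<1$, the reciprocal cannot vanish at $p$.

Section \ref{S2} contains the kernel estimates and the Carleson embeddings. In Section \ref{S3} we construct the two examples. Section \ref{S4}, which does not depend on Section \ref{S3}, is devoted to the main result, Theorem \ref{main}, of which Theorem \ref{thmA} is a special case.

\section{Preliminaries}\label{S2}

\subsection{Kernels and dual sequences}

Let $\Theta$ be inner, let $1<t<\infty$, and let $P_+$ be the Riesz projection. The operator $P_\Theta f=P_+f-\Theta P_+(\overline\Theta f)$ projects $L^t$ onto $K^t_\Theta$, with a bound independent of $\Theta$, and $P_\Theta f(a)=\langle f,k_a^\Theta\rangle$. So evaluation at $a$ has norm comparable to $\|k_a^\Theta\|_{t'}$ on $K^t_\Theta$. By the Hahn--Banach theorem, $S$ is dual bounded in $K^p_I$ if and only if there are $\rho_a\in K^p_I$ with
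\begin{equation}\label{dual}
 \rho_a(b)=\delta_{ab}\quad(a,b\in S),\qquad \|\rho_a\|_p\lesssim1/\|k_a^I\|_{p'}.
\end{equation}
If $S$ is interpolating for $K^p_I$, the closed graph theorem gives solutions of controlled norm, and so
\begin{equation}\label{lower}
 \|c\|_{\ell^{p'}}\lesssim\Big\|\sum_a c_a\,k_a^I/\|k_a^I\|_{p'}\Big\|_{p'}
\end{equation}
for finitely supported $c$. In particular $S$ is then dual bounded. For inner functions $I$ and $E$ we shall also use
\begin{equation}\label{prod}
 k_a^{IE}=k_a^I+\overline{I(a)}\,I\,k_a^E,\qquad K^p_I\cdot K^\infty_E\subset K^p_{IE}.
\end{equation}

\subsection{Localized sequences}\label{ssloc}

In the rest of this section $S$ satisfies \eqref{loc}. For $a\in S$ put $\zeta_a=a/|a|$ (with $\zeta_0=1$) and
\[
 d_a=\frac1{k_a^I(a)}=\frac{1-|a|^2}{1-|I(a)|^2},\qquad
 Q_a=\{\zeta\in\T:|\zeta-\zeta_a|<d_a\},\qquad
 u_a(\zeta)=\frac{d_a}{d_a+|\zeta-\zeta_a|}.
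\]
Since $|k_a^I(0)|^2\le k_a^I(a)k_0^I(0)$, we have $1-|a|\le d_a\le(1-|I(0)|)^{-2}$. Hence $|Q_a|\simeq d_a$. We write $\ell^t(d)$ for the space with norm $(\sum_a d_a|v_a|^t)^{1/t}$.

Call an inner function $\Theta$ \emph{adapted} if
\[
 \|k_a^\Theta\|_\infty\lesssim 1/d_a\lesssim k_a^\Theta(a),\qquad a\in S.
\]
Thus $I$ is adapted. By \eqref{prod}, a product of two adapted functions is adapted.

\begin{lemma}\label{kern}
\begin{enumerate}
\item If $\Theta$ is adapted, then $|k_a^\Theta|\lesssim u_a/d_a$ on $\T$, and $\|k_a^\Theta\|_t\simeq d_a^{-1/t'}$ for $1<t<\infty$.
\item If $I$ is singular, then $I^\eps$ is adapted for every $\eps>0$.
\item If $\sup_S|I|<1$, then every inner $E$ with $\sup_S|E|<1$ is adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\T$ we have $|k_a^\Theta(\zeta)|\le2/|\zeta-a|\le4/|\zeta-\zeta_a|$. Together with the bound on $\|k_a^\Theta\|_\infty$, this gives the pointwise estimate, and hence the upper estimate of the norm. The lower one follows from $k_a^\Theta(a)\le\|k_a^\Theta\|_t\|k_a^\Theta\|_{t'}$.

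(2) Write $I=e^{-H}$ with $\Re H>0$, and $E=e^{-\eps H}$. Clearly $k_a^E(a)\simeq1/d_a$. Outside the convex set $\Delta=\{z\in\DD:|1-\overline az|<d_a/(2L)\}$ we have $|k_a^E|\le4L/d_a$. If $a\notin\Delta$, then $\|k_a^E\|_\infty\le2/(1-|a|)\le8L/d_a$. Suppose $a\in\Delta$. By \eqref{loc}, $|1-\overline{I(a)}I(z)|\le1/2$ on $\Delta$. The function $\overline{H(a)}+H(z)$ is real at $z=a$, so on $\Delta$ it equals the principal value of $-\log(\overline{I(a)}I(z))$. Therefore
\[
 |1-\overline{E(a)}E(z)|\le\eps|\overline{H(a)}+H(z)|\le2\eps|1-\overline{I(a)}I(z)|,\qquad z\in\Delta,
\]
and $|k_a^E|\le2\eps L/d_a$ there.

(3) In this case $d_a\simeq1-|a|$, and the claim is immediate.
\end{proof}

\subsection{Carleson measures}

The relevant geometric condition is
\begin{equation}\label{pack}
 \sum_{a:\,Q_a\subset Q}d_a\le C|Q|\qquad\text{for every arc }Q\subset\T.
\end{equation}
With $a^*=\zeta_a/(1+d_a)$, it says that $\sum_ad_a\delta_{a^*}$ is a Carleson measure. For the classical facts on Carleson measures and inner functions used below, see \cite{Gar}.

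\begin{lemma}\label{packing}
If $S$ is localized for $I$ and dual bounded in $K^p_I$, $1<p<\infty$, then \eqref{pack} holds.
\end{lemma}

\begin{proof}
By \eqref{dual} and Lemma \ref{kern}, $\|\rho_a\|_p\lesssim d_a^{1/p}$. Let $0<\delta\le1/(32L)$, to be fixed below. Put $S_1=\{a\in S:1-|I(a)|^2\ge\delta\}$ and $S_2=S\setminus S_1$.

On $S_1$ we have $d_a\simeq1-|a|$. Let $B_a$ be the Blaschke product with zeros $S_1\setminus\{a\}$. Evaluating $\rho_a/B_a\in H^p$ at $a\in S_1$ gives
\[
 |B_a(a)|^{-1}\le\|\rho_a\|_p(1-|a|^2)^{-1/p}\lesssim1.
\]
By Carleson's theorem $\sum_{a\in S_1}(1-|a|)\delta_a$ is a Carleson measure, so $S_1$ satisfies \eqref{pack}.

Let $a\in S_2$ and $h=d_a/(4L)$. Then $1-|a|<\delta d_a\le h/8$. For $z\in\DD$ with $|z-\zeta_a|<h$ we have $|1-\overline az|\le2h$, so \eqref{loc} gives $|I(z)|\ge1/2$. Hence $I$ continues by reflection to the disk $D(\zeta_a,h)$, and $|I|\le2$ there. For almost every $\zeta\in\T$, the function
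\[
 F_\zeta(w)=\frac{I(\zeta)-I(w)}{\zeta-w}
\]
is holomorphic in this disk, and $|F_\zeta|\lesssim u_a(\zeta)/d_a$ on $D(\zeta_a,h/2)$. Indeed, this is obvious if $|\zeta-\zeta_a|\ge3h/4$, and otherwise it follows from Cauchy's estimate for $I'$. Now $\overline{k_w^I(\zeta)}=\zeta\overline{I(\zeta)}F_\zeta(w)$. If $b\in S\setminus\{a\}$ and $|a-b|<h/8$, Cauchy's estimate for $F_\zeta'$ therefore gives
\[
 1=\langle\rho_a,k_a^I-k_b^I\rangle\lesssim\|\rho_a\|_p\,\frac{|a-b|}{d_a^2}\,\|u_a\|_{p'}\lesssim\frac{|a-b|}{d_a}.
\]
So $|a-b|\ge c\,d_a$ for all $a\in S_2$ and $b\in S\setminus\{a\}$, where $c\in(0,1/(32L)]$ does not depend on $\delta$. Fix $\delta=c/4$. For distinct $a,b\in S_2$ we get $|\zeta_a-\zeta_b|\ge\frac c2\max(d_a,d_b)$. The arcs $\{|\zeta-\zeta_a|<cd_a/4\}\subset Q_a$, $a\in S_2$, are thus disjoint, and $S_2$ satisfies \eqref{pack} as well.
\end{proof}

The next lemma is a standard consequence of the maximal theorem. We need its dependence on $t$. It holds, with the same proof, for any family of intervals $Q_a$ of $\R$, of radii $d_a$, that satisfies \eqref{pack}.

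\begin{lemma}\label{bal}
Assume \eqref{pack} and let $\beta>1$. For $1\le t<\infty$, for lower semicontinuous $V\ge0$, and for $w_a\ge0$,
\[
 \sum_ad_a\inf_{Q_a}V^t\le C\|V\|_t^t,\qquad
 \Big\|\sum_aw_au_a^\beta\Big\|_t\le C\,t\,\|w\|_{\ell^t(d)},
\]
where $C$ depends only on $\beta$ and on the constant in \eqref{pack}.
\end{lemma}

\begin{proof}
Applying \eqref{pack} to the components of $\{V>\lambda\}$ shows that the sum of the $d_a$ with $\inf_{Q_a}V>\lambda$ is at most $C|\{V>\lambda\}|$. Integration in $\lambda$ gives the first inequality.

The second is clear for $t=1$. Let $t>1$ and $g\ge0$, and let $\mathcal M$ be the uncentered maximal operator. Since $\beta>1$, we have $\int gu_a^\beta\lesssim d_a\inf_{Q_a}\mathcal Mg$. By H\"older's inequality and the first part,
\[
 \int g\sum_aw_au_a^\beta\lesssim\|w\|_{\ell^t(d)}\|\mathcal Mg\|_{t'}\lesssim t\,\|w\|_{\ell^t(d)}\|g\|_{t'}.\qedhere
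\]
\end{proof}

\begin{lemma}\label{emb}
Assume \eqref{pack} and let $\Theta$ be adapted. Then $f\mapsto(\langle f,k_a^\Theta\rangle)_{a\in S}$ is bounded from $L^t$ to $\ell^t(d)$, uniformly for $t$ in compact subsets of $(1,\infty)$.
\end{lemma}

\begin{proof}
For $\zeta\in\T$,
\[
 \overline{k_a^\Theta(\zeta)}=\frac{1-\Theta(a)\overline{\Theta(\zeta)}}{1-a^*\overline\zeta}+\overline{k_a^\Theta(\zeta)}\,\frac{(a-a^*)\overline\zeta}{1-a^*\overline\zeta}.
\]
We have $|a-a^*|\le2d_a$ and $|1-a^*\overline\zeta|\simeq d_a+|\zeta-\zeta_a|$. So the last term is $O(u_a^2/d_a)$, which is the size of the Poisson kernel at $a^*$. Writing $\mathcal P$ for the Poisson integral, we obtain
\[
 |\langle f,k_a^\Theta\rangle|\le|P_+f(a^*)|+|P_+(\overline\Theta f)(a^*)|+C\,\mathcal P|f|(a^*).
\]
The theorem of M.~Riesz and Carleson's embedding theorem for $\sum d_a\delta_{a^*}$ finish the proof.
\end{proof}

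\begin{remark}
It is asked in \cite[Section 2.3]{AH} whether an interpolating sequence for $K^p_I$ can fail the embedding $K^p_I|S\subset\ell^p(\|k_a^I\|_{p'}^{-p})$. By Lemmas \ref{packing} and \ref{emb}, this does not happen for localized sequences. In particular it never happens for one-component $I$.
\end{remark}

\section{Atomic inner functions}\label{S3}

Both examples are easier to describe in the upper half plane $\C^+$. There $K^t_\Theta=H^t\cap\Theta\overline{H^t}$ and, up to a constant factor, $k_a^\Theta(z)=(1-\overline{\Theta(a)}\Theta(z))/(z-\overline a)$. The set $S$ will be bounded, and
\[
 \Theta(z)=\exp\Big(-i\sum_\xi\frac{m_\xi}{z-\xi}\Big),\qquad m_\xi>0,\quad\sum_\xi m_\xi<\infty,
\]
where the atoms $\xi$ lie in a bounded subset of $\R$.

Such examples carry over to the disk. Let $\varphi(z)=(z-i)/(z+i)$, and define $F$ by $F(\varphi(z))=(z+i)f(z)$. Then $f$ and $\Theta\overline f$ are in the Smirnov class of $\C^+$ if and only if $F$ and $\overline z(\Theta\circ\varphi^{-1})\overline F$ are in that of $\DD$. Since $\Theta$ is analytic at infinity, the reproducing formulas show that each $f\in K^t_\Theta$ is $O(1/|x|)$ at infinity, and that each $F\in K^t_{\Theta\circ\varphi^{-1}}$ is bounded near $1$. Away from these two points the $L^t$ norms are comparable. So $f\mapsto F$ is a bijection between the two spaces, and by the closed graph theorem an isomorphism, for every $1<t<\infty$. As $|a+i|\simeq1$ on $S$, it preserves minimality, dual boundedness and interpolation.

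\subsection{The exponent cannot be raised by a fixed amount}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $p_0$ with $p<p_0<r$. For a small $\kappa>0$ put
\[
 \eta=\kappa^{p_0-1},\qquad\sigma=\kappa\eta=\kappa^{p_0}.
\]
The constants $C$ below may depend on $p$, $r$ and $N$, but not on $\kappa$.

\emph{The construction.} The set $S$ is a tree with root $i$. Each point $a=x_a+iy_a$ of $S$ carries the two atoms $\xi=x_a\pm y_a$, of mass $m_\xi=\kappa y_a$. Put
\[
 w_\xi(z)=-\frac{m_\xi}{z-\xi},\qquad J_\xi=e^{iw_\xi},\qquad I_\xi=e^{iw_\xi/N}.
\]
The children of $a$ are the solutions of $J_\xi(b)=-e^{-\eta}$, for these two atoms. Explicitly,
\[
 b=\xi-\frac{m_\xi}{\omega+i\eta},\qquad y_b=\frac{m_\xi\eta}{\omega^2+\eta^2},\qquad\omega\in(2\Z+1)\pi.
\]
Since $\sum\omega^{-2}=1/4$, the heights of the children of $a$ add up to at most $\sigma y_a$. The total mass is therefore finite, and we set $I=\prod I_\xi$ and $J=I^N=\prod J_\xi$.

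Let $D_b=\{z:|z-x_b|\le c_0y_b/\eta\}$, where $c_0$ is a small absolute constant. The radius of $D_b$ is at most $c_0m_\xi/\omega^2$, and $x_b$ is at distance $\gtrsim m_\xi/\omega^2$ from the real parts of the other children. So the disks of the children of $a$ are pairwise disjoint, and each lies in $\{|z-\xi|\le m_\xi\}$ for one of the atoms $\xi$ of $a$. For small $\kappa$ they are thus contained in $D_a$ and do not contain $a$. By induction:
\begin{itemize}
\item $S\cap D_a$ consists of $a$ and its descendants. These points and all their atoms lie within $\frac32y_a$ of $x_a$.
\item The intervals $Q_a=(x_a-2y_a,x_a+2y_a)$ are nested or disjoint, according to the tree. Those of the $j$-th generation below $a$ have total length at most $\sigma^j|Q_a|$.
\end{itemize}
In particular \eqref{pack} holds with $d_a=2y_a$ and an absolute constant, and $u_a(x)\simeq y_a/|x-\overline a|$. Also, the closure of the set of atoms has measure zero.

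\emph{$I$ is one-component and $\sup_S|I|<1$.} Put $U_\xi=-\log|I_\xi|$ and $U=\sum U_\xi$. We have $U_\xi(a)=\kappa/(2N)$ if $a$ carries $\xi$, so $\sup_S|I|<1$. We have $U_\xi(b)=\eta/N$ if $b$ is a child attached to $\xi$. So for $0<c<\min(\kappa/2,\eta)/N$ the union of the horodisks $\{U_\xi>c\}$ is connected, and it lies in one component of $\{U>c\}$. Suppose that $\Omega$ is another component. The function $v=(U-c)1_\Omega$ is subharmonic, nonnegative and not identically zero. Since $U_\xi\le c$ on $\Omega$, we have $v\le U-U_\xi$ for every $\xi$. The representing measure of the least harmonic majorant of $v$ is therefore dominated by that of $U$ and has no mass at any $\xi$. So it vanishes, which is a contradiction.

\emph{$S$ is interpolating for $K^p_I$.} Since $\sup_S|I|<1$, we have $\|k_a^I\|_{p'}\simeq y_a^{-1/p}$, so the data space is $\ell^p(d)$. If $\xi_\pm$ are the atoms of $a$, put
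\[
 g_a=\frac{I_{\xi_-}-I_{\xi_+}}{I_{\xi_-}(a)-I_{\xi_+}(a)}\in K^p_I.
\]
The modulus of the denominator is comparable to $\kappa$. From $|I_{\xi_-}-I_{\xi_+}|\le\min(2,|w_{\xi_-}-w_{\xi_+}|)$ we get
\begin{equation}\label{ga}
 |g_a(z)|\le C\min\Big(\frac1\kappa,\ \frac{y_a^2}{|z-\xi_-||z-\xi_+|}\Big),\qquad\Im z\ge0.
\end{equation}
Thus $|g_a|\le C\kappa^{-1}u_a^2$ on $\R$. By Lemma \ref{bal}, $Av=\sum v_ag_a$ is bounded from $\ell^p(d)$ to $K^p_I$. Write
\[
 (Av)|S=v+G_0v+\sum_{j\ge1}G_jv.
\]
Here, for $j\ge1$, $(G_jv)_b=v_ag_a(b)$ if $b$ has a $j$-th ancestor $a$, and $(G_jv)_b=0$ otherwise. The operator $G_0$ collects the terms $v_ag_a(b)$ with $b\notin D_a$.

By \eqref{ga}, $\|G_j\|\le C\kappa^{-1}\sigma^{j/p}$ on $\ell^p(d)$ for $j\ge1$. If $b\notin D_a$, then $y_a/|b-\overline a|\le C\eta$. Moreover $|x-\overline a|\le4|b-\overline a|$ for $x\in Q_b$. Hence
\[
 |g_a(b)|\le C\Big(\frac{y_a}{|b-\overline a|}\Big)^2\le C\eta^{1/2}\inf_{Q_b}u_a^{3/2}.
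\]
The two inequalities of Lemma \ref{bal}, with $V=\sum|v_a|u_a^{3/2}$, give $\|G_0\|\le C\eta^{1/2}$. Altogether
\[
 \sum_{j\ge0}\|G_j\|\le C(\eta^{1/2}+\kappa^{p_0/p-1})<1
\]
for small $\kappa$. So $v\mapsto(Av)|S$ is invertible on $\ell^p(d)$.

\emph{A bounded family in $H^{r'}$.} Put $\alpha=e^{-\eta}$ and $\psi_\xi=(1+\alpha)/(1+\alpha J_\xi)\in H^\infty$. On $\R$ we have $|1+\alpha J_\xi|^2=(1+\alpha)^2-4\alpha\sin^2(w_\xi/2)$, so
\begin{equation}\label{psi}
 1\le|\psi_\xi|\le C/\eta,\qquad\text{and}\qquad\log|\psi_\xi|\le Cw_\xi^2\quad\text{where }|w_\xi|\le1.
\end{equation}
For a finite set $F$ of atoms let $\Psi_F=\prod_{\xi\in F}\psi_\xi$ and $h_F=\Psi_F/(z+i)$. We claim that
\begin{equation}\label{hF}
 \sup_F\|h_F\|_{r'}<\infty.
\end{equation}
Define $W_{a,0}=1$ and $W_{a,n+1}=|\psi_{\xi_-}\psi_{\xi_+}|\prod_bW_{b,n}$ on $\R$, where $\xi_\pm$ are the atoms of $a$ and $b$ runs over its children. The atoms of a point $b$ and of its descendants have total mass at most $4\kappa y_b$. If $x\notin Q_b$, they are at distance at least $|x-x_b|/4$ from $x$. So \eqref{psi} gives
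\begin{equation}\label{out}
 \log W_{b,n}(x)\le C\,y_b^2/|x-b|^2,\qquad x\notin Q_b.
\end{equation}
For the child $b$ with $w_\xi(b)=\omega+i\eta$, and with $w=w_\xi(x)\in\R$,
\[
 \frac{y_b}{|x-b|}=\frac{\eta|w|}{|\omega+i\eta||w-\omega-i\eta|}\le\frac{\eta}{|\omega|}+\frac{\eta}{|w-\omega-i\eta|}.
\]
Hence $\sum_by_b^2/|x-b|^2\le C$, the sum being over the children of $a$. At each $x$, one of $|w_{\xi_\pm}(x)|$ is at most $\kappa$, so $|\psi_{\xi_-}\psi_{\xi_+}|\le C/\eta$. Each $x$ lies in the interval of at most one child, and therefore
\[
 W_{a,n+1}^{r'}\le C\eta^{-r'}\Big(1+\sum_b1_{Q_b}W_{b,n}^{r'}\Big).
\]
So $Y_n=\sup_a|Q_a|^{-1}\int_{Q_a}W_{a,n}^{r'}$ satisfies $Y_{n+1}\le C\eta^{-r'}(1+\sigma Y_n)$. Because $p_0<r$, the number $\sigma\eta^{-r'}=\kappa^{p_0-r'(p_0-1)}$ tends to $0$ with $\kappa$. For small $\kappa$ the sequence $(Y_n)$ is thus bounded. Outside $Q_i$ the functions $W_{i,n}$ are uniformly bounded by \eqref{out}. Since $|\Psi_F|\le W_{i,n}$ for large $n$, this proves \eqref{hF}.

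\emph{Failure of minimality.} Let $g\in K^r_J$ vanish on $S\setminus\{i\}$. We show that $g(i)=0$. By the Hahn--Banach theorem, $k_i^J$ then lies in the closed span of the other kernels.

The inner function $B_\xi=(J_\xi+\alpha)/(1+\alpha J_\xi)$ is analytic on $\R\cup\{\infty\}$ except at $\xi$, where it has the nontangential limit $\alpha\ne0$. So it is a Blaschke product. Its zeros are simple, and they are the children attached to $\xi$. Let $B_F$ and $J_F$ be the products of the $B_\xi$ and of the $J_\xi$ over $F$. Then $g/B_F\in H^r$. On $\R$ we have $\overline{J_\xi\psi_\xi}=\psi_\xi/B_\xi=(1+\alpha)/(J_\xi+\alpha)$, so Cauchy's formula gives
\[
 \int_\R g\,\overline{J_Fh_F}\,dx=\int_\R\frac{g\Psi_F}{B_F}\,\frac{dx}{x-i}=2\pi i\,g(i)\prod_{\xi\in F}\frac{1+\alpha}{J_\xi(i)+\alpha}.
\]
Let $F$ increase to the set of all atoms. The product has a finite nonzero limit, because $\sum|1-J_\xi(i)|\le\sum m_\xi<\infty$. On the other hand $\int g\,\overline{Jh_F}\,dx=0$, so the left side has modulus at most $\|g(\overline{J_F}-\overline J)\|_r\|h_F\|_{r'}$. This tends to $0$ by \eqref{hF}, since $J_F\to J$ almost everywhere. Hence $g(i)=0$.
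\end{proof}

\subsection{Localization cannot be omitted}

\begin{proof}[Proof of Theorem \ref{thmC}]
For each integer $n\ge2$ we build a finite block in which the kernels behave like the rows of a discrete Volterra operator. We then glue the blocks together.

\emph{A matrix.} Choose an even integer $M=M_n\ge e^n$ with $(ne^n)^p\le M^{p-1}$, and put $\theta=n/M$. Let $X^0$ be the $M\times M$ matrix with entries $1$ on the diagonal, $-\theta$ below it and $0$ above it. Its inverse is lower triangular, with entries $1$ on the diagonal and $\theta(1+\theta)^{j-l-1}\le\theta e^n$ for $j>l$. So the columns of the inverse have $\ell^p$ norm at most $2$. The inverse maps $\mathbf 1=(1,\dots,1)$ to $((1+\theta)^{j-1})_j$, and half of these numbers are at least $1+n/2$. Put
\[
 \xi_l=\Lambda^l,\qquad a_j=\frac{\xi_j}{1+\theta}+i,\qquad X_{jl}=\frac{a_j-\xi_j}{a_j-\xi_l}\qquad(1\le j,l\le M).
\]
Then $X\to X^0$ as $\Lambda\to\infty$. Fix $\Lambda$ so large that the off-diagonal entries of $X$ have modulus at most $2\theta$, the columns of $X^{-1}$ have $\ell^p$ norm at most $3$, and half of the entries of $X^{-1}\mathbf1$ have modulus at least $n/2$. For $1<t<\infty$, the rows of $X$ then have $\ell^t$ norm between $1$ and a constant independent of $n$, and
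\begin{equation}\label{X}
 \max_j|c_j|\le3\|X^*c\|_{\ell^{p'}},\qquad\|(X^*)^{-1}\|_{\ell^t\to\ell^t}=\|X^{-1}\|_{\ell^{t'}\to\ell^{t'}}\ge n/4.
\end{equation}

\emph{One block.} Let $\Theta_m(z)=\exp(-im\sum_l(z-\xi_l)^{-1})$. As $m\to0$,
\begin{equation}\label{asym}
 m^{-1/t}\Big\|\sum_jc_j(\overline{a_j}-\xi_j)k_{a_j}^{\Theta_m}\Big\|_t\longrightarrow\|1-e^{-i/x}\|_t\,\|X^*c\|_{\ell^t},
\end{equation}
uniformly for bounded $c$ and for $t$ in compact subsets of $(1,\infty)$. Indeed, $\Theta_m(a_j)=1+O(m)$, so up to an error $O(m)$ in $L^t$ the sum equals $(1-\Theta_m)\phi$, where $\phi(x)=\sum_jc_j(\overline{a_j}-\xi_j)/(x-\overline{a_j})$. Note that $\phi(\xi_l)=-(X^*c)_l$. Near $\xi_l$ we have $1-\Theta_m(x)=1-e^{-im/(x-\xi_l)}+O(m)$, and away from the atoms $1-\Theta_m(x)=O(m/(1+|x|))$. The substitution $x=\xi_l+my$ near each atom gives \eqref{asym}.

Write $e^\Theta_{a,t}=k_a^\Theta/\|k_a^\Theta\|_t$. Since $\Theta_m^N=\Theta_{Nm}$, by \eqref{X} and \eqref{asym} we can fix $m$ so that $\Theta=\Theta_m$ has the following two properties, with constants independent of $n$.
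\begin{itemize}
\item[(a)] $\max|c_j|\le C\|\sum c_je^{\Theta}_{a_j,p'}\|_{p'}$ for all $c$.
\item[(b)] For $1\le N\le n$ and $1+1/n\le t\le n$ there is $c$ with $\|c\|_{\ell^t}=1$ and $\|\sum c_je^{\Theta^N}_{a_j,t}\|_t\le C_t/n$.
\end{itemize}

\emph{Gluing.} Move the $n$-th block by the map $z\mapsto2^{-n}+\lambda_nz$, and call the result $(I_n,S_n)$. This preserves (a) and (b), and multiplies the $L^t$ norms of the kernels by $\lambda_n^{-1/t'}$. Take $\lambda_n$ so small that the points and atoms of the block lie within $2^{-n-3}$ of $2^{-n}$, and that its total mass is at most $2^{-n}$. Put $I=\prod I_n$ and $S=\bigcup S_n$.

Every inner divisor $\Theta$ of $(I/I_n)^n$ is analytic in $D(2^{-n},2^{-n-2})$, and bounded there by a constant depending only on $n$. Hence $|k_a^\Theta(x)|\le C(n)/(1+|x|)$ for $a\in S_n$, whatever the numbers $\lambda_k$ are. Let $\eps_n=\eps_02^{-n}/M_n$, with $\eps_0>0$ small. Decreasing each $\lambda_n$, we can thus arrange that
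\begin{equation}\label{glue}
 \|k_a^\Theta\|_t\le\eps_n\|k_a^{I_n^N}\|_t
\end{equation}
for all such $\Theta$, all $a\in S_n$, all $1\le N\le n$, and all $t\in[1+1/n,n]\cup\{p'\}$. By \eqref{prod} it follows that $\|e_{a,t}^{I^N}-e_{a,t}^{I_n^N}\|_t\le2\eps_n$.

Given $s$ and $N$, apply this with $t=s'$ and $n$ large. The vector $c$ of (b) gives
\[
 \Big\|\sum_{a\in S_n}c_ae^{I^N}_{a,t}\Big\|_t\le C_t/n+2M_n\eps_n\longrightarrow0.
\]
This contradicts \eqref{lower}, so $S$ is not interpolating for $K^s_{I^N}$.

For $b\in S_n$ put $\nu_b=\|k_b^{I_n}\|_{p'}$, which is comparable to $\|k_b^I\|_{p'}$. By (a), for each $a\in S_k$ there is $g_a\in K^p_{I_k}\subset K^p_I$ with $\|g_a\|_p\le C$ and $g_a(b)/\nu_b=\delta_{ab}$ for $b\in S_k$. If $b\in S_n$ with $n\ne k$, then $|g_a(b)|\le C\|k_b^{I_k}\|_{p'}\le C\eps_n\nu_b$ by \eqref{glue}. So the map
\[
 c\longmapsto\Big(\sum_ac_ag_a(b)/\nu_b\Big)_{b\in S}
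\]
differs from the identity of $\ell^1(S)$ by an operator of norm at most $C\sum M_n\eps_n$, which is less than $1/2$ for small $\eps_0$. Applying its inverse to the unit vectors gives functions satisfying \eqref{dual}. Thus $S$ is dual bounded in $K^p_I$.
\end{proof}

\section{The main result}\label{S4}

We return to the disk and to the notation of Subsection \ref{ssloc}. We first treat the exponents below $p$, keeping track of the constant.

\begin{lemma}\label{below}
Let $1<p<\infty$, and let $S$ be localized for $I$ and dual bounded in $K^p_I$. Let $E$ be adapted and $J=IE$. For finitely supported $v$ put
\[
 Av=\sum_{a\in S}v_a\,\rho_a\,\frac{k_a^E}{k_a^E(a)}\in K^p_J.
\]
Then $(Av)(a)=v_a$ for all $a\in S$. If $1\le s<p$ and $1/s=1/p+1/q$, then
\[
 \|Av\|_s\le C\,q^{1/p'}\|v\|_{\ell^s(d)},
\]
where $C$ does not depend on $s$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{dual} and \eqref{prod}. Let $\|v\|_{\ell^s(d)}=1$. Put $t=q/p'\ge1$ and $w_a=|v_a|^{s/t}$, so that $\|w\|_{\ell^t(d)}=1$ and $|v_a|=|v_a|^{s/p}w_a^{1/p'}$. By Lemma \ref{kern}, $|k_a^E|/k_a^E(a)\lesssim u_a$. H\"older's inequality for sums gives, on $\T$,
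\[
 |Av|\lesssim\Big(\sum_a|v_a|^s|\rho_a|^p\Big)^{1/p}\Big(\sum_aw_au_a^{p'}\Big)^{1/p'}.
\]
Since $\|\rho_a\|_p^p\lesssim d_a$, the first factor has $L^p$ norm $\lesssim1$. By Lemmas \ref{packing} and \ref{bal}, the $L^q$ norm of the second is
\[
 \Big\|\sum_aw_au_a^{p'}\Big\|_t^{1/p'}\lesssim t^{1/p'}\le q^{1/p'}.
\]
H\"older's inequality on $\T$ completes the proof.
\end{proof}

The second ingredient is a quantitative form of \v Sne\u\i berg's stability principle \cite{Sn}. In our setting it has a short proof, which we include.

\begin{lemma}\label{lip}
Let $T$ be a linear map from the finitely supported sequences on $S$ to $L^\infty(\T)$. Suppose that $\|Tc\|_t\le C\|c\|_{\ell^t(d)}$, with $C$ uniform for $t$ in compact subsets of $(1,\infty)$. Then
\[
 \gamma(t)=\inf\{\|Tc\|_t:\ c\text{ finitely supported},\ \|c\|_{\ell^t(d)}=1\}
\]
is a locally Lipschitz function of $1/t\in(0,1)$.
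\end{lemma}

\begin{proof}
Let $1/t$ and $1/\tau$ lie in a compact interval $[x_0,x_1]\subset(0,1)$. Take a finitely supported $c$ with $\|c\|_{\ell^t(d)}=1$ and a simple function $g$ with $\|g\|_{\tau'}=1$. Put
\[
 c_z=|c|^{tz}\sgn c,\qquad g_z=|g|^{\tau'(1-z)}\sgn g,\qquad\Phi(z)=\int_\T(Tc_z)\,g_z,
\]
where $c_z$ and $g_z$ are zero wherever $c$ and $g$ are. For $0<x=\Re z<1$, the sequence $c_z$ has norm $1$ in $\ell^{1/x}(d)$, and $g_z$ has norm $1$ in $L^{1/(1-x)}$. So the entire function $\Phi$ is bounded on the strip $x_0/2\le\Re z\le(1+x_1)/2$, by a constant independent of $c,g,t,\tau$. By Cauchy's estimate, $|\Phi'|\le C'$ on $[x_0,x_1]$. Since $c_{1/t}=c$ and $g_{1/\tau}=g$,
\[
 \Big|\int_\T(Tc_{1/\tau})\,g\Big|\le|\Phi(1/t)|+C'\Big|\frac1t-\frac1\tau\Big|\le\|Tc\|_t+C'\Big|\frac1t-\frac1\tau\Big|.
\]
Taking the supremum over $g$ and then the infimum over $c$ gives $\gamma(\tau)\le\gamma(t)+C'|1/t-1/\tau|$. The roles of $t$ and $\tau$ can be exchanged.
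\end{proof}

We can now state the general form of our result.

\begin{theorem}\label{main}
Let $I$ be an inner function and $1<p<\infty$. Suppose that
\begin{itemize}
\item[(i)] $S$ is localized for $I$,
\item[(ii)] $S$ is dual bounded in $K^p_I$,
\item[(iii)] $E$ is an adapted inner function, and $J=IE$.
\end{itemize}
Then there is $p_1>p$ such that, for every $1<r<p_1$,
\[
 K^r_J|S=\big\{v:(v_a/\|k_a^J\|_{r'})_{a\in S}\in\ell^r\big\},\qquad
 \Big\|\sum_{a\in S}c_a\frac{k_a^J}{\|k_a^J\|_{r'}}\Big\|_{r'}\simeq\|c\|_{\ell^{r'}}.
\]
\end{theorem}

Theorem \ref{thmA} is the case $E=I$ or $E=I^\eps$, by Lemma \ref{kern}(2). Before the proof we record the two situations in which (i) is automatic.

\begin{corollary}
Let $1<p<\infty$ and let $S$ be dual bounded in $K^p_I$. Then $S$ is interpolating for $K^p_J$, and $(k_a^J)_{a\in S}$ is unconditional in $K^{p'}_J$, in each of the following cases:
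\begin{enumerate}
\item $I$ is one-component, and $J=I^2$ or, for singular $I$, $J=I^{1+\eps}$ with $\eps>0$;
\item $J=IE$, where $I$ and $E$ are any inner functions with $\sup_S|I|<1$ and $\sup_S|E|<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), condition (i) is Aleksandrov's estimate quoted in the introduction. In case (2) it is obvious. Condition (iii) follows from Lemma \ref{kern}.
\end{proof}

As in \cite{AH}, the interpolation can be made linear.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, there is a bounded linear interpolation operator $\ell^r(d)\to K^r_J$ for $1\le r<p$. If $I$ is singular and $J=I^{1+\eps}$, there is $p_2>p$ such that this holds for $1\le r<p_2$.
\end{corollary}

\begin{proof}
The operator $A$ of Lemma \ref{below} extends by continuity, which proves the first assertion. For the second, Theorem \ref{main} shows that $S$ is dual bounded in $K^{p_2}_{I^{1+\eps/2}}$ for some $p_2>p$. By Lemma \ref{kern}(2), $S$ is localized for $I^{1+\eps/2}$, with comparable numbers $d_a$, and $I^{\eps/2}$ is adapted. Now apply Lemma \ref{below} with $p_2$, $I^{1+\eps/2}$ and $I^{\eps/2}$ in place of $p$, $I$ and $E$.
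\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $J$ is adapted, and \eqref{pack} holds by Lemma \ref{packing}. Put
\[
 Tc=\sum_{a\in S}d_ac_ak_a^J,\qquad Rf=(\langle f,k_a^J\rangle)_{a\in S}=(P_Jf)|S.
\]
These operators are adjoint to each other for the pairing $\sum d_av_a\overline{c_a}$. By Lemma \ref{emb}, $T$ satisfies the hypothesis of Lemma \ref{lip}. Let $\gamma$ be the corresponding function.

Let $1<s<p$ and $1/q=1/s-1/p$. For finitely supported $v$ and $c$, Lemma \ref{below} gives
\[
 \Big|\sum_ad_av_a\overline{c_a}\Big|=|\langle Av,Tc\rangle|\le Cq^{1/p'}\|v\|_{\ell^s(d)}\|Tc\|_{s'}.
\]
Hence
\[
 \gamma(s')\ge C^{-1}q^{-1/p'}>0\qquad(1<s<p).
\]
Since $1/p'-1/s'=1/q$, Lemma \ref{lip} gives, for all large $q$,
\[
 \gamma(p')\ge C^{-1}q^{-1/p'}-C'q^{-1}.
\]
The right side is positive for large $q$, because $1/p'<1$. So $\gamma(p')>0$. By continuity there is $p_1>p$ such that $\gamma(r')>0$ for all $1<r<p_1$.

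For these $r$, the operator $T$ is an isomorphism of $\ell^{r'}(d)$ onto a closed subspace of $K^{r'}_J$. By Lemma \ref{kern} we have $\|d_ak_a^J\|_{r'}\simeq d_a^{1/r'}$, so this is the second assertion of the theorem. By duality $R$ maps $L^r$ onto $\ell^r(d)$, that is, $K^r_J|S=\ell^r(d)$. Since $d_a\simeq\|k_a^J\|_{r'}^{-r}$, this is the first assertion.
\end{proof}

\begin{thebibliography}{SchS}

\bibitem[Al]{Al} A.~B. Aleksandrov, \emph{On embedding theorems for coinvariant subspaces of the shift operator. II}, J. Math. Sci. \textbf{110} (2002), 2907--2929.

\bibitem[Am]{Am} E. Amar, \emph{On linear extension for interpolating sequences}, Studia Math. \textbf{186} (2008), 251--265.

\bibitem[AH]{AH} E. Amar and A. Hartmann, \emph{Uniform minimality, unconditionality and interpolation in backward shift invariant subspaces}, Ann. Inst. Fourier \textbf{60} (2010), 1871--1903; arXiv:0901.3501.

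\bibitem[BHK]{BHK} A. Baranov, A. Hartmann and K. Kellay, \emph{Geometry of reproducing kernels in model spaces near the boundary}, arXiv:1509.09077.

\bibitem[Ca]{Ca} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem[Gar]{Gar} J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem[Gau]{Gau} F. Gaunard, \emph{Minimality, (weighted) interpolation in Paley--Wiener spaces and control theory}, arXiv:1110.1714.

\bibitem[HNP]{HNP} S.~V. Hru\v s\v c\"ev, N.~K. Nikolskii and B.~S. Pavlov, \emph{Unconditional bases of exponentials and of reproducing kernels}, Lecture Notes in Math. \textbf{864}, Springer, 1981, 214--335.

\bibitem[Ni]{Ni} N.~K. Nikolski, \emph{Operators, functions, and systems: an easy reading}, Vols. 1 and 2, Amer. Math. Soc., 2002.

\bibitem[SchS]{SchS} A.~P. Schuster and K. Seip, \emph{Weak conditions for interpolation in holomorphic spaces}, Publ. Mat. \textbf{44} (2000), 277--293.

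\bibitem[SS]{SS} H.~S. Shapiro and A.~L. Shields, \emph{On some interpolation problems for analytic functions}, Amer. J. Math. \textbf{83} (1961), 513--532.

\bibitem[Sn]{Sn} I.~Ya. \v Sne\u\i berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), no.~2, 214--229.

\end{thebibliography}

\end{document}
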